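\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\begin{document}

\title[Rotationally symmetric frameworks]
{Rigidity of rotationally symmetric frameworks in arbitrary normed planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-Euclidean normed plane, every finite rotation group and every
character of that group, we characterise the symmetric graphs which have an
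isostatic placement. The conditions are gain-sparsity counts and an explicit
restriction on pairs of loops. This extends the theorems of Kitson, Nixon and
Schulze for half-turns in the $\ell^1$ and $\ell^\infty$-plane. Infinitesimal
rigidity is characterised for rotations of order two and three in every
non-Euclidean plane, and for all rotations in a class of planes containing
every $\ell^q$-plane with $q\neq2$. For non-integer $q$, the half-turn theorem
is also extended to $\ell^q$-spaces of every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bar-joint framework is a placement of the vertices of a graph in a normed
space, with the edges regarded as bars of fixed length. The basic combinatorial
problem is to decide from the graph alone whether some placement is
infinitesimally rigid. In a non-Euclidean plane this happens exactly when the
graph contains two edge-disjoint spanning trees, as was shown by Kitson and
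Power \cite{KP} for the $\ell^q$ norms and by Dewar \cite{D} for all norms. If
the placement must be symmetric under a finite abelian group, then the rigidity
operator has one summand for each character, and one seeks counting conditions
on a group-labelled quotient graph. For rotations of the Euclidean plane see
\cite{MT,ST,LS}.

In this article, we treat rotational symmetry in an arbitrary non-Euclidean
plane, for groups acting freely on the vertices. The closest earlier work is
that of Kitson, Nixon and Schulze \cite{KNS}. They found necessary counts for
rotations of every order, and proved that these are sufficient for half-turns
when the unit ball is a quadrilateral, for each of the two characters
separately. They asked whether the two characters can be handled by a single
placement, and what happens for rotations of order four. Reflections have been
treated by Kitson and Schulze \cite{KS} and by Esson, Kastis and Schulze
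\cite{EKS}. The latter paper lists as unknown the forced-symmetric problem for
half-turns in the $\ell^q$-planes with $1<q<\infty$, $q\ne2$, and for rotations
of order four in every non-Euclidean $\ell^q$-plane. All of these questions are
answered here.

In Sect.~\ref{s:orbit}, we write the orbit matrices in complex coordinates and
state the counts. For groups of composite order they refine those of
\cite{KNS}. We also find an obstruction, carried by two loops at one vertex,
which no such count detects.

In Sect.~\ref{s:dir}, we develop the tool which replaces the inductive
constructions of \cite{KNS,D,EKS}. The edge directions of a minimal tight
subgraph satisfy one irreducible polynomial equation. We show that if the
normals to these edges always satisfy such an equation too, then the norm is
Euclidean (Proposition~\ref{p:key}). The use of edge directions goes back to
parallel drawings and direction networks \cite{W,MT}, and for ordinary graphs
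our polynomial is the tree polynomial of Martin \cite{M}.

In Sect.~\ref{s:planes}, we prove the main result, Theorem~\ref{t:main}, which
characterises the graphs with an isostatic placement for every norm, every
order and every character. We then characterise infinitesimal rigidity
(Theorem~\ref{t:rigid}) for orders two and three in all planes, and for all
orders in two classes of planes which together include the non-Euclidean
$\ell^q$-planes. For orders at least four in the remaining planes, we do not
know whether one placement can serve all characters at once.

In Sect.~\ref{s:higher}, we consider half-turns in $d$-dimensional
$\ell^q$-space with $q$ not an integer. For the trivial character, the counts
of \cite{KNS} are sufficient when $d=3$ but not when $d=4$, and we give the
correct conditions for all $d$ (Theorem~\ref{t:higher}).

\section{Orbit matrices and gain sparsity}\label{s:orbit}

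Until the end of Sect.~\ref{s:planes}, $X$ is a non-Euclidean normed plane
which has an $n$-fold rotation as an isometry, where $n\geq2$. Put
$\omega=e^{2\pi i/n}$ and $\bZ_n=\{\omega^k:k\in\bZ\}$. We identify $X$ with
$\bC$ so that the rotation is multiplication by $\omega$. The characters of
$\bZ_n$ are $\chi_j(\gamma)=\gamma^j$.

A polynomial is \emph{multi-affine} if it has degree at most one in each
variable. We often use the fact that a non-zero polynomial of degree at most
$k$ in each variable cannot vanish on a product of sets of size greater than
$k$.

\subsection{Normal directions}
Let $\bT=\{\lambda\in\bC:|\lambda|=1\}$. The \emph{direction} of $x\neq0$ is
$[x]=x/\bar x\in\bT$; it determines the line $\bR x$. A map $\bT\to\bT$ is
\emph{projective} if it is induced by an invertible real-linear map of $\bC$,
or equivalently if it is a M\"obius transformation preserving $\bT$.

If the norm is differentiable at $x$, with derivative
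$y\mapsto\re(\bar\nu y)$, then we call $[x]$ \emph{smooth} and put
\[N([x])=[\nu].\]
The other directions are \emph{corners}. A \emph{side} is the open arc of
directions of a maximal non-degenerate line segment in the unit circle of $X$.
A direction is \emph{special} if it is a corner or an end of a side. A point of
$\bT^k$ is smooth if all its coordinates are, and $N$ is applied to it
coordinatewise.

\begin{lemma}\label{l:normal}
\begin{enumerate}[(i)]
\item There are only countably many special directions. The map $N$ is
continuous on the smooth directions and has two distinct one-sided limits at
each corner.
\item The directions at which a given value is a one-sided limit of $N$ form
the empty set, a point, or the closure of a side. The closure of a side is a
proper arc.
\item $N$ takes at least two values, and exactly two only if the unit ball is a
quadrilateral. If there are no special directions, then $N$ is a homeomorphism
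of $\bT$.
\item $N$ is not projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are standard properties of the outer normal of a centrally
symmetric convex curve. Suppose $N$ is induced by a real-linear map $A$. Then
the unit circle is a closed $C^1$ curve tangent to the vector field
$x\mapsto iAx$. It is therefore a periodic orbit of a linear flow, and so an
ellipse. This is excluded, since $X$ is not Euclidean.
\end{proof}

\subsection{Orbit matrices}
Let $G$ be a finite simple graph on which $\bZ_n$ acts, freely on the vertices.
Choose a set $V_0$ of representatives of the vertex orbits. The \emph{gain
graph} $(V_0,E_0)$ has one edge $e=(v,w,\gamma)$ for each edge orbit of $G$,
where $v,w\in V_0$ and the edge joining $v$ to $\gamma w$ lies in the orbit. We
call $\gamma$ the \emph{gain} of $e$. For $k\in\bZ$ define a linear form on
$\bC^{V_0}$ by
\[\ell_e^k(z)=z_v-\gamma^kz_w .\]
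A \emph{placement} is a point $z\in\bC^{V_0}$ for which the points
$\gamma z_v$ are distinct; it puts the vertex $\gamma v$ at $\gamma z_v$. The
edge $e$ then has direction $\Lambda_e(z)=[\ell^1_e(z)]$. The placement is
\emph{well-positioned} if all these directions are smooth. Almost every $z$ is
a well-positioned placement.

An \emph{infinitesimal flex} of a well-positioned placement is a velocity
assignment $u:V(G)\to X$ which preserves all edge lengths to first order. The
placement is \emph{infinitesimally rigid} if every flex is a translation. The
complexified flex space is the direct sum of its \emph{$\chi_j$-symmetric}
parts, on which $u_{\gamma v}$ is $\chi_j(\gamma)$ times the rotated vector
$u_v$ \cite[Sect.~2]{KNS}.

Use the coordinates $(x,y)=(u,\bar u)$ on the complexification of $X$. A
$\chi_j$-symmetric velocity is then $(\gamma^{j+1}x_v,\gamma^{j-1}y_v)$ at
$\gamma v$, and $\re(\bar\nu u)$ becomes $(\bar\nu x+\nu y)/2$. The flex
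equations are therefore
\begin{equation}\label{e:orbit}
\ell_e^{j+1}(x)+\mu_e\,\ell_e^{j-1}(y)=0\qquad(e\in E_0),
\end{equation}
where $\mu_e=N(\Lambda_e(z))$. For arbitrary $\mu\in\bC^{E_0}$, let $O_j(\mu)$
be the matrix of this system. It is the analogue of the orbit matrix of
\cite{ST}. The $\chi_j$-symmetric translations have dimension $c_j$, the number
of signs for which $n$ divides $j\pm1$.

A well-positioned placement is \emph{$\chi_j$-rigid} if its matrix $O_j$ has
rank $2|V_0|-c_j$. It is \emph{$\chi_j$-isostatic} if the rows are also
independent. Thus it is infinitesimally rigid if and only if it is
$\chi_j$-rigid for all $j$. For odd $j$, a loop of gain $-1$ gives a zero row,
and we regard such a loop as dependent, as do the counts in
\cite[Theorem 4.9]{KNS}.

\subsection{Gain-sparsity}
For a connected set $F\subseteq E_0$, let $\langle F\rangle$ be the group of
gains of closed walks in $F$. An edge set is \emph{balanced} if this group is
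trivial for each of its components. Let $r_k(F)$ be the rank of
$\{\ell_e^k:e\in F\}$. It is additive over components. For connected
$F\ne\emptyset$ it equals $|V(F)|-1$ if $|\langle F\rangle|$ divides $k$, and
$|V(F)|$ otherwise. In particular $r_k\leq r_1=r_{-1}$.

For every $\mu$, the rows of $O_j(\mu)$ indexed by $F$ lie in the space
\[L_j(F)=\spn\{\ell_e^{j+1}:e\in F\}\oplus\spn\{\ell_e^{j-1}:e\in F\}.\]
Its dimension is $\delta_j(F)=r_{j+1}(F)+r_{j-1}(F)\leq\delta_0(F)=2r_1(F)$.
For connected $F\neq\emptyset$,
\[\delta_j(F)=2|V(F)|-c_j(F),\]
where $c_j(F)$ is the number of signs for which $|\langle F\rangle|$ divides
$j\pm1$.

\begin{definition}
A set $B\subseteq E_0$ is \emph{$j$-sparse} if $|F|\leq\delta_j(F)$ for all
$F\subseteq B$. It is \emph{$j$-tight} if in addition $|B|=2|V_0|-c_j$.
\end{definition}

Every $j$-sparse set is $0$-sparse. Following \cite{KNS}, call a gain graph
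\emph{$(k,l,m)$-gain-tight} if it has $k|V_0|-m$ edges and every non-empty edge
set $F$ has at most $k|V(F)|-m$ edges, and at most $k|V(F)|-l$ if it is
balanced. Then $0$-tight means $(2,2,0)$-gain-tight. Also $1$-tight means
$(2,2,2)$-gain-tight for $n=2$, and $(2,2,1)$-gain-tight for $n=3$.

\begin{lemma}\label{l:union}
The rows of $O_j(\mu)$ indexed by $B$ are independent for some $\mu$ if and
only if $B$ is $j$-sparse. This remains true if $B$ contains repeated edges,
each with its own variable.
\end{lemma}

\begin{proof}
Necessity is clear. If $B$ is $j$-sparse, then by the matroid union theorem
\cite[Ch.~42]{S} it splits into an $r_{j+1}$-independent set and an
$r_{j-1}$-independent set $A$. By Laplace expansion, the monomial
$\prod_{e\in A}\mu_e$ then has a non-zero coefficient in some minor of size
$|B|$.
\end{proof}

In particular, the $j$-sparse sets are the independent sets of a matroid.

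\subsection{Pairs of loops}
Two loops at one vertex can occur only when $n\geq4$. Put $s_k=\sin(\pi k/n)$.

\begin{definition}\label{d:exc}
Two loops at the same vertex, with gains $\omega^a$ and $\omega^b$, form a
\emph{$j$-exceptional pair} if multiplication by $e^{i\pi(a-b)/n}$ is an
isometry of $X$ and
\begin{equation}\label{e:exc}
s_{a(j+1)}\,s_{b(j-1)}=s_{a(j-1)}\,s_{b(j+1)}.
\end{equation}
\end{definition}

\begin{lemma}\label{l:loops}
The rows of $O_j$ given by a $j$-exceptional pair are dependent at every
well-positioned placement. There is an open arc $J\subseteq\bT$, depending only
on $X$ and $n$, such that the rows given by any other $j$-sparse pair of loops
at $v$ are independent at every well-positioned placement with $[z_v]\in J$.
\end{lemma}

\begin{proof}
Let $h(\theta)=\log\|e^{i\theta}\|$. The normal at a smooth point $e^{i\theta}$
makes the angle $\beta(\theta)=\arctan h'(\theta)$ with $e^{i\theta}$. The
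supporting line there does not separate $\omega^{\pm1}e^{i\theta}$ from the
origin, so $|\beta(\theta)|\leq\pi/n$. Equality would make the unit ball a
regular $n$-gon with a vertex in this direction. Hence $|\beta(\theta)|<\pi/4$.

Put $\theta=\arg z_v-\pi/2$ and $\theta_a=\theta+\pi a/n$. The loop with gain
$\omega^a$ has direction $e^{2i\theta_a}$. Since
$1-\omega^k=-2is_ke^{i\pi k/n}$, its row is a non-zero multiple of
\[\bigl(s_{a(j+1)},\ e^{2i\theta}e^{2i\beta(\theta_a)}s_{a(j-1)}\bigr).\]
For a $j$-sparse pair, the two sides of \eqref{e:exc} are not both zero, by
Lemma~\ref{l:union}. The number $e^{2i(\beta(\theta_a)-\beta(\theta_b))}$ is
real only when it equals $1$. So the two rows are dependent if and only if
\eqref{e:exc} holds and $h'(\theta_a)=h'(\theta_b)$. This settles every case in
which $e^{i\pi(a-b)/n}$ is an isometry.

Otherwise $a-b$ is odd and $e^{i\pi/n}$ is not an isometry. Since $h$ has
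period $2\pi/n$, the values $h'(\theta_a)$ and $h'(\theta_b)$ are $h'(\theta)$
and $h'(\theta+\pi/n)$ in some order. The Lipschitz periodic function
$h(\theta+\pi/n)-h(\theta)$ has mean zero and is not identically zero. So these
derivatives differ for some $\theta$ at which both exist, and by continuity for
all such $\theta$ nearby. This gives $J$.
\end{proof}

\begin{example}
For $j=0$, equation \eqref{e:exc} always holds. Take $n=5$ and $G=K_5$. The
gain graph is one vertex with two loops, and it is $(2,2,0)$-gain-tight. Yet no
placement is $\chi_0$-isostatic, since the ratio of a diagonal of the pentagon
to the parallel side is constant. The $\ell^q$-planes with $q\ne2$ have no
exceptional pairs: there $n\in\{2,4\}$, and rotation by $\pi/4$ is not an
isometry.
\end{example}

\section{Edge directions of sparse gain graphs}\label{s:dir}

\subsection{Blocks}
Let $B$ be $0$-sparse. A \emph{block} of $B$ is a minimal non-empty
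$F\subseteq B$ with $|F|=2r_1(F)$. By submodularity, the sets satisfying this
equality are closed under intersection. So blocks are pairwise disjoint, and
they are clearly connected. The blocks of size two are the pairs of loops at a
vertex. An edge of $B$ which lies in no block is \emph{free}.

A block $F$ is \emph{$j$-full at $\mu$} if its rows in $O_j(\mu)$ span
$L_j(F)$. If $F$ is $j$-sparse, then $|F|=\delta_j(F)$, and we write
$Q^j_F(\mu)$ for the determinant of these rows in a fixed basis of $L_j(F)$.
This is a non-zero homogeneous multi-affine polynomial.

\begin{lemma}\label{l:factor}
Let $B$ be $0$-sparse and let $B'\subseteq B$ be $j$-sparse. There is a
non-zero multi-affine polynomial $Q$ in the variables of the free edges of $B$
with the following property. If $Q(\mu)\neq0$ and every block of $B$ is
$j$-full at $\mu$, then the rows of $O_j(\mu)$ indexed by $B$ have rank at
least $|B'|$.
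\end{lemma}

\begin{proof}
Let $L$ be the sum of the spaces $L_j(F)$ over all blocks. It does not depend
on $\mu$. By Lemma~\ref{l:union}, for some $\mu$ the free rows have rank at
least $|B'|-\dim L$ modulo $L$. Let $Q$ be a minor which witnesses this.
\end{proof}

\subsection{Realising directions}
For $\lambda\in\bT^B$, consider the equations
\begin{equation}\label{e:dir}
\ell^1_e(z)=\lambda_e\,\overline{\ell^1_e(z)}\qquad(e\in B).
\end{equation}
Each is a multiple of one real-linear equation, and says that $\ell_e^1(z)$ is
zero or has direction $\lambda_e$. In the coordinates $(x,y)=(z,-\bar z)$ the
system has matrix $O_0(\lambda)$. For a block $F$ put $P_F=Q^0_F$. Then
$P_F(\Lambda(z))=0$ for every placement $z$, because the rows of $F$ annihilate
$(z,-\bar z)$ while $L_0(F)$ does not. A zero of $P_F$ in $\bT^F$ is
\emph{regular} if some partial derivative of $P_F$ is non-zero there.

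Part (i) of the next lemma is the familiar edge-doubling argument for direction
networks \cite{W,MT}.

\begin{lemma}\label{l:realise}
Let $B$ be $0$-sparse.
\begin{enumerate}[(i)]
\item If $B$ has no blocks, then the image of $z\mapsto(\Lambda_e(z))_{e\in B}$,
defined wherever all $\ell^1_e(z)\neq0$, contains a dense open subset of
$\bT^B$.
\item Let $\lambda\in\bT^B$ be smooth, and suppose it restricts to a regular
zero of $P_F$ on every block $F$. Then there is a sequence of well-positioned
placements along which $N(\Lambda_e(z))\to N(\lambda_e)$ for all $e\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $|F|\leq2r_1(F)-1$ for every non-empty $F\subseteq B$. So $B$ remains
$0$-sparse when a second copy of an edge $e$ is added. By Lemma~\ref{l:union},
for $\lambda$ in a dense open set, the equations \eqref{e:dir} are independent
together with a suitable second equation for $e$. Hence \eqref{e:dir} has a
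solution with $\ell_e^1(z)\neq0$. Intersect these open sets over $e\in B$ and
take a generic solution.

(ii) In each block $F$, choose an edge $f$ with
$\partial P_F/\partial\lambda_f\neq0$ at $\lambda$, and delete it. What remains
has no blocks. By (i) and a small perturbation, there are well-positioned
placements along which $\Lambda_e(z)\to\lambda_e$ for all remaining edges. Near
$\lambda$, the equation $P_F=0$ gives the $f$-coordinate as a continuous
function of the others. So $\Lambda_f(z)\to\lambda_f$ as well. Now use
Lemma~\ref{l:normal}(i).
\end{proof}

\subsection{The polynomial of a block}
Let $F$ be a block with $|F|>2$, and let $e,f\in F$ be distinct. Write a point
of $\bT^F$ as $(x,y,t)$, where $x$ and $y$ are the coordinates $e$ and $f$.
Write
\[P_F=\alpha_{00}+\alpha_{10}x+\alpha_{01}y+\alpha_{11}xy,\qquad
\Delta=\alpha_{00}\alpha_{11}-\alpha_{10}\alpha_{01},\]
where the coefficients are polynomials in $t$. We call $\Delta$ the
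\emph{discriminant} of $P_F$ in $e,f$, and use the same term for any
multi-affine polynomial.

\begin{lemma}\label{l:block}
The discriminant $\Delta$ is not identically zero. If $\Delta(t)\neq0$, then
the zeros of $P_F(\cdot,\cdot,t)$ in $\bT^2$ are regular zeros of $P_F$ and
form the graph of a projective map $m_t$. Moreover:
\begin{enumerate}[(i)]
\item $m_{ct}(cx)=c\,m_t(x)$ for $c\in\bT$.
\item If $x\in\bT$ and $Z\subseteq\bT$ is a null set, then $m_t(x)\notin Z$ for
almost all $t$.
\item Every non-empty open set contains a point $t$ for which $m_t$ is neither
of the form $x\mapsto cx$ nor of the form $x\mapsto c/x$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Laplace expansion, the monomial $\prod_{g\in A}\lambda_g$ occurs in $P_F$
exactly when $A$ and $F\setminus A$ are both bases of the matroid $(F,r_1)$.
These sets are the common bases of this matroid and its dual. By Edmonds'
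theorem, the convex hull of the common bases of two matroids is the
intersection of their base polytopes \cite[Ch.~41]{S}. So the exponent vectors
of $P_F$ have convex hull
\[\bigl\{u\in\bR^F:\ u(F)=|F|/2,\ \ |S|-r_1(S)\leq u(S)\leq r_1(S)
\text{ for all }S\subseteq F\bigr\},\]
where $u(S)=\sum_{g\in S}u_g$. Since $F$ is a block, the point
$(\frac12,\dots,\frac12)$ satisfies these inequalities strictly for all
non-empty proper $S$. Hence
\begin{equation}\label{e:span}
\text{the exponent vectors affinely span the hyperplane }u(F)=|F|/2 .
\end{equation}
In particular every variable occurs in $P_F$. Also $P_F$ is irreducible. Indeed,
non-constant factors would be homogeneous in disjoint sets of variables, which
would give a second equation $u(S)=\text{const}$. If $\Delta$ were zero, then
$P_F$ would factor over the field $\bC(t)$, contrary to Gauss's lemma.

If $\Delta(t)\ne0$, then $P_F=0$ defines the M\"obius transformation
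\[m_t(x)=-\frac{\alpha_{00}+\alpha_{10}x}{\alpha_{01}+\alpha_{11}x}.\]
Fix $x\in\bT$. The $|F|-1$ real equations \eqref{e:dir} for $F-f$ have a
solution $z$ on which the forms $\ell^1_g$, $g\in F$, do not all vanish,
because these forms have real rank $|F|$. This $z$ also satisfies the equation
for $f$ for some $y\in\bT$, and then $P_F(x,y,t)=0$. So $m_t$ preserves $\bT$.
Its denominator, which is $\partial P_F/\partial y$, does not vanish on $\bT$.

Part (i) follows from homogeneity. For (ii), it is enough to show that the
real-analytic map $t\mapsto m_t(x)$ is not constant on any open set. If it had
the constant value $y$, then $P_F(x,y,\cdot)$ would vanish identically, and so
would $P_F(cx,cy,\cdot)$ for every $c$. Then $y\lambda_e-x\lambda_f$ would
divide $P_F$, which is irreducible of degree at least two.

If (iii) failed, then either $\alpha_{00}=\alpha_{11}=0$ or
$\alpha_{10}=\alpha_{01}=0$ would hold identically. The exponent vectors would
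then satisfy $u_e+u_f=1$ or $u_e=u_f$, contrary to \eqref{e:span}.
\end{proof}

\subsection{A functional equation}
We keep the notation of Lemma~\ref{l:block}.

\begin{lemma}\label{l:func}
Suppose $N$ is a homeomorphism. Let $I$ be a proper open arc and let $U$ be a
non-empty open set on which $\Delta\neq0$. Suppose that for each $t\in U$ there
is a M\"obius transformation $\tilde m_t$ with
\begin{equation}\label{e:func}
N\circ m_t=\tilde m_t\circ N\quad\text{on }I .
\end{equation}
Then $N$ agrees on $I$ with a projective map.
\end{lemma}

\begin{proof}
Each $\tilde m_t$ maps an arc of $\bT$ into $\bT$, so it is projective. Being
monotone, $N$ is differentiable almost everywhere. Given $x\in I$,
Lemma~\ref{l:block}(ii) provides $t\in U$ such that $N$ is differentiable at
$m_t(x)$. By \eqref{e:func}, $N$ is then differentiable at $x$. So $N$ is
differentiable throughout $I$, and hence throughout each arc $m_t(I)$. The map
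$\tilde m_t$ is determined by its values $N(m_t(x_k))$ at three fixed points
$N(x_k)$, with $x_k\in I$. It therefore depends differentiably on $t$.

Choose $t\in U$ as in Lemma~\ref{l:block}(iii). Then
$m_t(x)=c(x-w)/(1-\bar wx)$ with $|c|=1$ and $|w|\neq0,1$. For small real $s$
put $g_s=m_{e^{is}t}$. Use the angle $\theta=\arg x$ as a coordinate. By
Lemma~\ref{l:block}(i) we have $g_s(\theta)=s+g_0(\theta-s)$, and direct
calculation gives
\[g_0'(\theta)=\frac{1-|w|^2}{|e^{i\theta}-w|^2},\qquad
\xi_s:=\frac{\partial_sg_s}{g_s'}
=\frac{2|w|}{1-|w|^2}\bigl(|w|-\cos(\theta-s-\arg w)\bigr).\]
The vector fields $\xi_s$ therefore span
$\mathfrak g=\spn\{1,\cos\theta,\sin\theta\}$, the Lie algebra of projective
vector fields on $\bT$. Differentiate \eqref{e:func}, at the parameter
$e^{is}t$, with respect to $s$ and to $\theta$. This gives
$N'\xi_s=\eta_s\circ N$ on $I$, where $\eta_s\in\mathfrak g$ is formed from
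$\tilde m_{e^{is}t}$ as $\xi_s$ is from $g_s$. By linearity, for every
$\xi\in\mathfrak g$ there is $\eta\in\mathfrak g$ with $N'\xi=\eta\circ N$ on
$I$.

Now use affine coordinates of the projective line on $I$ and on $N(I)$. In
these, $\mathfrak g$ consists of the polynomials of degree at most two. So
there are such polynomials $\eta_k$ with
\[x^kN'(x)=\eta_k(N(x))\qquad(k=0,1,2).\]
Here $\eta_0\neq0$, because $N$ is not constant, and $\eta_1^2=\eta_0\eta_2$.
The rational function $\eta_1/\eta_0$ has a square of degree at most two, so it
has degree at most one. It maps $N(x)$ to $x$ for all but finitely many
$x\in I$. Hence $N$ is projective on $I$.
\end{proof}

\begin{proposition}\label{p:key}
Let $F$ be a block with $|F|>2$, and let $f\in F$. Let $Q$ and $R$ be non-zero
multi-affine polynomials in $(\mu_e)_{e\in F}$, where $Q$ is homogeneous and
$R$ does not involve $\mu_f$. Suppose that $R$ is constant, or that the number
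of special directions is neither one nor two. Then $P_F$ has a smooth regular
zero $\lambda$ with $Q(N(\lambda))\neq0$ and $R(N(\lambda))\neq0$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{l:normal}(iii), $N$ takes more values than the
degree of $QR$ in any variable. So there is a smooth point $\lambda^0\in\bT^F$
such that $QR$ is non-zero at $\mu^0=N(\lambda^0)$. The same is true at all
nearby smooth points, so we may choose $\lambda^0$ outside any null set. By
Lemma~\ref{l:block} we may thus assume two further properties. First, the
discriminant of $P_F$ in $e,f$ is non-zero at $\lambda^0$ for every $e\neq f$.
Second, the zero of $P_F$ obtained by changing only the $f$-coordinate of
$\lambda^0$ is smooth.

At the image of this zero under $N$, the polynomial $R$ is still non-zero, so
$Q$ vanishes. Hence, on the line through $\mu^0$ in the $f$-direction, $Q$ is a
non-zero multiple of $\mu_f-\zeta$ for some $\zeta\in\bT$. Differentiate Euler's
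identity $\sum_e\mu_e\partial_eQ/Q=\deg Q$ with respect to $\mu_f$ at $\mu^0$.
The term $e=f$ contributes $-\zeta/(\mu^0_f-\zeta)^2\neq0$. So for some
$e\neq f$,
\[Q\,\partial_e\partial_fQ-\partial_eQ\,\partial_fQ\neq0\quad\text{at }\mu^0 .\]
The left side is the discriminant of $Q$ in $e,f$. Fix this $e$, and write
$\lambda^0=(x^0,y^0,t^0)$. For smooth $t$ near $t^0$, the equation
$Q(\cdot,\cdot,N(t))=0$ defines a M\"obius transformation $\tilde m_t$. By our
supposition,
\begin{equation}\label{e:conj}
N(m_t(x))=\tilde m_t(N(x))
\end{equation}
whenever $x$ and $m_t(x)$ are smooth and $R(N(x),N(t))\neq0$.

Suppose first that there is a special direction. The affine function
$R(\cdot,N(t^0))$ has at most one zero, and none if $R$ is constant. By
Lemma~\ref{l:normal}(ii), such a zero is a one-sided limit of $N$ at no more
than two special directions. By hypothesis, we can therefore choose a special
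direction $x^*$ at which neither one-sided limit is a zero of this function.
For smooth $t$ near $t^0$, equation \eqref{e:conj} then holds at all but
countably many points of a neighbourhood of $x^*$. Since $\tilde m_t$ is
injective, $m_t(x^*)$ is a corner if $x^*$ is a corner, and otherwise it is an
end of a side. So $m_t(x^*)$ lies in a countable set for almost all $t$ near
$t^0$. This contradicts Lemma~\ref{l:block}(ii).

If there is no special direction, then $N$ is a homeomorphism. For each $t$
near $t^0$, equation \eqref{e:conj} holds for all but at most one $x$, and so
for all $x$ by continuity. By Lemma~\ref{l:func}, $N$ is projective on every
proper arc. It is therefore projective, contrary to Lemma~\ref{l:normal}(iv).
\end{proof}

\section{Application to symmetric frameworks in normed planes}\label{s:planes}

\subsection{Existence of isostatic placements}
For $n=2$ and a quadrilateral unit ball, part (A) of the following theorem is
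the counting characterisation in \cite[Theorems 4.3 and 4.9]{KNS}.

\begin{theorem}\label{t:main}
Let $X$ be a non-Euclidean normed plane with an isometric $n$-fold rotation.
Let $G$ be a graph on which $\bZ_n$ acts freely on the vertices, with gain
graph $(V_0,E_0)$, and let $j\in\bZ$.
\begin{enumerate}[(A)]
\item The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has a $\chi_j$-isostatic placement in $X$.
\item $E_0$ is $j$-tight and contains no $j$-exceptional pair.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has a $\chi_j$-rigid placement in $X$.
\item $E_0$ has a $j$-tight subset which contains no $j$-exceptional pair.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show that the rows of $O_j$ indexed by $B\subseteq E_0$ are
independent at some well-positioned placement if and only if $B$ is $j$-sparse
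and contains no $j$-exceptional pair. Necessity follows from Lemmas
\ref{l:union} and \ref{l:loops}.

For sufficiency we choose a smooth point $\lambda\in\bT^B$, one block at a
time. On a block $F$ with $|F|>2$, apply Proposition~\ref{p:key} with
$Q=Q_F^j$ and $R=1$. On a pair of loops, take the directions of a placement
supplied by Lemma~\ref{l:loops}. These form a regular zero, since $P_F$ is then
a non-zero linear form. Every block is now $j$-full at $N(\lambda)$.

Since $N$ takes at least two values, we can choose $\lambda$ on the free edges
so that the polynomial of Lemma~\ref{l:factor}, with $B'=B$, is non-zero at
$N(\lambda)$. The rows indexed by $B$ are then independent at $N(\lambda)$.
Independence is an open condition, so Lemma~\ref{l:realise}(ii) gives the
required placement.
\end{proof}

\subsection{Existence of infinitesimally rigid placements}
The $\chi_j$-rigid placements need not be dense, so Theorem~\ref{t:main} does
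not by itself give a placement which works for all $j$.

\begin{theorem}\label{t:rigid}
Let $X$ and $G$ be as in Theorem~\ref{t:main}, and suppose that one of the
following holds:
\begin{enumerate}[(a)]
\item $n\leq3$;
\item the unit ball of $X$ is a quadrilateral;
\item $X$ is smooth and strictly convex, and $N$ is not projective on any arc.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has an infinitesimally rigid placement in $X$.
\item For each $j$, $G$ has a $\chi_j$-rigid placement in $X$.
\item For each $j$, $E_0$ has a $j$-tight subset $B_j$ which contains no
$j$-exceptional pair.
\end{enumerate}
\end{theorem}

Clearly (i) implies (ii), and (ii) is equivalent to (iii) by
Theorem~\ref{t:main}. We prove that (iii) implies (i) in three lemmas. The
first two use a simple observation.

\smallskip
\noindent$(*)$ \emph{Suppose the edges of $G$ are split into two connected
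spanning subgraphs $G_+$ and $G_-$. If the edges of $G_+$ share one normal
direction, and no edge of $G_-$ has that normal direction, then the flex
equations have only constant solutions.}
\smallskip

Indeed, let $\varphi$ be the common functional of $G_+$. Then $\varphi(u_a)$ is
the same for all vertices $a$. So for each edge $ab$ of $G_-$, the vector
$u_a-u_b$ is annihilated by two independent functionals.

\begin{lemma}\label{l:quad}
Suppose the unit ball is a quadrilateral and (iii) holds. Then there is a
well-positioned placement at which the edges of $G$ with each of the two normal
directions form a connected spanning subgraph. In particular, (i) holds.
\end{lemma}

\begin{proof}
Here $n\in\{2,4\}$, and we may assume that the norm is
$\max(|\re x|,|\im x|)$. The corners are $\pm i$, and $N(\lambda)$ is the sign
of $\re\lambda$. Let $G_\pm$ consist of the edges of $G$ with normal direction
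$\pm1$.

Regard $H=G/\{\pm1\}$ as a $\bZ_2$-gain graph. To each of its edges assign a
vector in $\bF_2^{V(H)}\oplus\bF_2$: the sum of its ends, with last coordinate
$1$ exactly when the gain is $-1$. (This represents the lift matroid of $H$
\cite{Z}.) An edge set with $k$ components, counting isolated vertices, has
rank $|V(H)|-k$ if it is balanced and $|V(H)|-k+1$ otherwise. So it has rank
$|V(H)|$ exactly when it lifts to a connected spanning subgraph of $G$.

We associate two vectors $e^+,e^-$ with each $e\in E_0$. If $n=2$ and $e$ has
vector $b$, put $e^+=(b,0)$ and $e^-=(0,b)$. If $n=4$, let $e^+$ be the vector
of the representative edge of $e$, and let $e^-$ be the vector of its image
under $i$. In both cases, interchanging $e^+$ and $e^-$ for all $e$ preserves
linear dependencies. It therefore extends to a linear involution $\sigma$ of
their span. Also, if the vectors $e^{\mu_e}$ have rank $2|V_0|$ at a placement,
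then $G_+$ and $G_-$ are connected and spanning. (For $n=4$, note that
$G_-=iG_+$.)

Let $\rho(F)$ be the rank of $\{e^+,e^-:e\in F\}$. Counting components gives
\[\rho(F)=\begin{cases}\delta_0(F)&\text{if $F$ is balanced,}\\
\delta_1(F)+c_1\leq\delta_0(F)&\text{otherwise.}\end{cases}\]
Use $B_0$ in the first case and $B_1$ in the second. We obtain
$|E_0\setminus F|+\rho(F)\geq2|V_0|$ for all $F\subseteq E_0$. By Rado's
theorem \cite[Ch.~41]{S}, the minimum of the left side is the largest size of
an independent partial transversal of the pairs $\{e^+,e^-\}$. So there are
$B\subseteq E_0$ with $|B|=2|V_0|$ and $\mu\in\{\pm1\}^B$ such that the vectors
$e^{\mu_e}$ are independent.

Since $\rho\leq\delta_0$, the set $B$ is $0$-sparse. For each block $F$, the
vectors $e^{\mu_e}$ with $e\in F$ form a basis of
$\spn\{e^+,e^-:e\in F\}$. Call a sign pattern on $F$ \emph{basic} if it has
this property. We may replace $\mu$ on $F$ by any basic pattern without
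changing the span. On free edges we take $\lambda_e=\mu_e$. By
Lemma~\ref{l:realise}(ii), it remains to find a smooth regular zero $\lambda$
of $P_F$ for which $N(\lambda)$ is basic.

If $|F|=2$, then $n=4$ and the zeros of $P_F$ are given by
$\lambda_f=\pm i\lambda_e$, for a fixed choice of sign. All four patterns then
occur. So let $|F|>2$, and let $M$ be the matrix of $\sigma$ in the basis given
by $\mu$. Reversing the signs on a subset of $F$ gives a basic pattern exactly
when the corresponding principal minor of $M$ is non-zero.

If some $M_{ff}\neq0$, then the sign at $f$ is irrelevant. Choose the other
coordinates of $\lambda$ near those of $\mu$ and outside a null set, and solve
$P_F=0$ for $\lambda_f$ by Lemma~\ref{l:block}.

Otherwise, since $M^2=I$, there are $e\neq f$ with $M_{ef}M_{fe}\neq0$.
Reversing both of these signs gives a basic pattern. By
Lemma~\ref{l:block}(ii), choose $t$ near the remaining coordinates of $\mu$
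with $\Delta(t)\ne0$ and $m_t(i)\neq\pm i$. As $x$ crosses $i$, the sign $N(x)$
changes while $N(m_t(x))$ does not. So $N(x)N(m_t(x))=\mu_e\mu_f$ for some $x$,
and we take $\lambda=(x,m_t(x),t)$.
\end{proof}

For ordinary graphs, Clinch and Kitson \cite{CK} realise every decomposition
into two spanning trees. The argument above allows the decomposition to change
on each block. In the next proof, the separate treatment of sides and corners
follows Dewar's treatment of $K_4$ in \cite{D}.

\begin{lemma}\label{l:small}
If $n\leq3$, then (iii) implies (i).
\end{lemma}

\begin{proof}
\emph{Case 1: the number of special directions is neither one nor two.}
The set $B_1$ is $0$-sparse, so we may extend it to a $0$-tight set $B$. Then
$|B\setminus B_1|=c_1$. Every block $F$ of $B$ has $|F|>2$. We claim that $P_F$
has a smooth regular zero $\lambda$ such that $F$ is both $0$-full and $1$-full
at $N(\lambda)$.

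If $F$ is balanced, then rescaling rows and columns turns its rows in
$O_0(\mu)$ and in $O_1(\mu)$ into the same matrix. The claim follows from
Proposition~\ref{p:key} with $Q=Q^0_F$ and $R=1$.

If $F$ is unbalanced, then $\langle F\rangle=\bZ_n$, and so
$\delta_1(F)=|F|-c_1\leq|F\cap B_1|$. As $B_1$ is $1$-sparse, equality holds.
The determinant $R$ of the rows indexed by $F\cap B_1$, taken in $L_1(F)$, is
thus a non-zero multi-affine polynomial. It does not involve the variable of
any $f\in F\setminus B_1$, and such an $f$ exists. Proposition~\ref{p:key} with
$Q=Q_F^0$ proves the claim.

Apply Lemma~\ref{l:factor} with $(j,B')=(0,B)$ and with $(j,B')=(1,B_1)$. Since
$N$ takes at least three values, we can choose $\lambda$ on the free edges so
that both resulting polynomials are non-zero at $N(\lambda)$.
Lemma~\ref{l:realise}(ii) now gives a placement which is $\chi_0$-rigid and
$\chi_1$-rigid. If $n=3$, it is also $\chi_2$-rigid, by complex conjugation.

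\emph{Case 2: there are one or two special directions.}
Then $n=2$, since for $n=3$ special directions come in orbits of size three.
Condition (iii) does not depend on the norm when $n=2$. So by
Lemma~\ref{l:quad} there is a placement at which the edges with directions in
the open arcs $I_\pm=\{\lambda:\pm\re\lambda>0\}$ form connected spanning
subgraphs $G_\pm$, and there are no other edges. Every invertible real-linear
image of this placement again has half-turn symmetry.

If $X$ has a side, choose a linear map taking $I_+$ onto it, and perturb the
image to a well-positioned placement. Then $(*)$ applies, by
Lemma~\ref{l:normal}(ii).

Otherwise $X$ has a corner $s$. Choose linear maps whose projective actions
send $i$ to $s$ and converge to $s$ on $\bT\setminus\{-i\}$. After small
perturbations, we obtain well-positioned placements in which the directions of
$G_+$ and $G_-$ tend to $s$ from opposite sides. Their normal directions tend
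to the two distinct one-sided limits of $N$ at $s$. By $(*)$, the limiting flex
equations have only constant solutions. The same therefore holds for all but
finitely many of these placements.
\end{proof}

\begin{lemma}\label{l:generic}
In case (c), (iii) implies (i).
\end{lemma}

\begin{proof}
Here $N$ is a homeomorphism. Let $W$ be the open set of placements with
$[z_v]\in J$ for all $v$, where $J$ is given by Lemma~\ref{l:loops}. It is
enough to show that, for each $j$, the open set of $\chi_j$-rigid placements is
dense in $W$. Pairs of loops in $B_j$ are $j$-full throughout $W$. Let $Q$ be
the polynomial of Lemma~\ref{l:factor} for $B=B'=B_j$. It remains to show that
neither $Q$, nor $Q_F^j$ for a block $F$ of $B_j$ with $|F|>2$, vanishes at
$N(\Lambda(z))$ for all $z$ in a non-empty open set.

If $S\subseteq B_j$ contains no block, then the real-analytic map
$z\mapsto(\Lambda_e(z))_{e\in S}$ is a submersion somewhere, by
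Lemma~\ref{l:realise}(i) and Sard's theorem. Its domain is connected, so it is
a submersion on a dense set. The image of any non-empty open set therefore has
non-empty interior. Taking $S$ to be the set of free edges settles the claim
for $Q$.

Now take $S=F-f$ and fix $e\in S$. If $Q^j_F$ vanished as above, there would be
an arc $I$ and an open set $U$, with $\Delta\ne0$ on $U$, such that
\[Q_F^j\bigl(N(x),N(m_t(x)),N(t)\bigr)=0\qquad(x\in I,\ t\in U).\]
Shrink $U$ so that $Q_F^j(\cdot,\cdot,N(t))$ is not the zero polynomial for any
$t\in U$. This polynomial vanishes on the graph of an injective map defined on
an arc. So its discriminant is non-zero, and it defines a M\"obius
transformation satisfying \eqref{e:func}. By Lemma~\ref{l:func}, $N$ is
projective on $I$, contrary to (c).
\end{proof}

This completes the proof of Theorem~\ref{t:rigid}. Condition (c) holds for every
non-Euclidean norm which is real-analytic away from $0$. It also holds for the
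$\ell^q$ norms with $1<q<\infty$ and $q\neq2$, where $N$ acts on slopes by
$s\mapsto\operatorname{sgn}(s)|s|^{q-1}$. The problems of \cite{KNS,EKS}
mentioned in the introduction therefore have the following answers.

\begin{corollary}
\begin{enumerate}[(A)]
\item Let $n=2$ and let $X$ be any non-Euclidean normed plane. Then $G$ has a
$\chi_0$-isostatic (respectively, $\chi_1$-isostatic) placement if and only if
its gain graph is $(2,2,0)$-gain-tight (respectively, $(2,2,2)$-gain-tight). It
has an infinitesimally rigid placement if and only if its gain graph has a
spanning subgraph of each kind.
\item Let $n=4$ and let $X$ be the $\ell^q$-plane, where $1\leq q\leq\infty$
and $q\neq2$. For even $j$, $G$ has a $\chi_j$-isostatic placement if and only
if its gain graph is $(2,2,0)$-gain-tight. For odd $j$, it has one if and only
if its gain graph is $(2,2,1)$-gain-tight and $|F|\leq2|V(F)|-2$ for every
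connected $F$ with $\langle F\rangle=\{\pm1\}$. It has an infinitesimally rigid
placement if and only if its gain graph has a spanning subgraph of each kind.
\end{enumerate}
\end{corollary}

\section{Application to half-turns in higher dimensions}\label{s:higher}

Now let $X=(\bR^d,\|\cdot\|_q)$, where $d\geq3$ and $q>1$ is not an integer.
Let $n=2$, with the half-turn $\operatorname{diag}(-1,-1,1,\dots,1)$. We keep
the notation $\ell_e^k$ and $r_k$, and orient parallel edges in the same way.
A placement is now a tuple $(p^1,\dots,p^d)$ of vectors in $\bR^{V_0}$. Put
$\phi(s)=\operatorname{sgn}(s)|s|^{q-1}$. Up to scaling, the row of $e$ in the
$\chi_j$-symmetric flex equations is
\begin{equation}\label{e:high}
\bigl(\phi(\ell_e^1(p^1))\,\ell_e^{j+1},\ \phi(\ell_e^1(p^2))\,\ell_e^{j+1},\
\phi(\ell_e^0(p^3))\,\ell_e^{j},\ \dots,\ \phi(\ell_e^0(p^d))\,\ell_e^{j}\bigr).
\end{equation}
The symmetric translations have dimension $d-2$ for $j=0$ and dimension $2$ for
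$j=1$. The terms $\chi_j$-rigid and $\chi_j$-isostatic are defined accordingly.

\begin{theorem}\label{t:higher}
\begin{enumerate}[(A)]
\item $G$ has a $\chi_0$-isostatic placement in $X$ if and only if
$|E_0|=d|V_0|-(d-2)$ and
\begin{equation}\label{e:count}
|F|-\tfrac12|D|\leq2r_1(F)+(d-2)\,r_0(F\setminus D)
\end{equation}
whenever $D\subseteq F\subseteq E_0$ and $D$ is a union of pairs of parallel
edges. For $d=3$, this says that the gain graph is $(3,3,1)$-gain-tight.
\item If $d=3$, then $G$ has an infinitesimally rigid placement in $X$ if and
only if its gain graph has a spanning $(3,3,1)$-gain-tight subgraph and a
loopless spanning $(3,3,2)$-gain-tight subgraph.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:mono}
Let $h_1,\dots,h_m$ be non-zero, pairwise non-proportional real linear forms,
and let $Q$ be a non-zero multi-affine polynomial. Then
$Q(\phi(h_1),\dots,\phi(h_m))$ is non-zero on a dense open set.
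\end{lemma}

\begin{proof}
Suppose it vanishes on an open set. After shrinking this set and changing
signs, we may assume that every $h_k$ is positive there. The identity
$Q(h_1^{q-1},\dots,h_m^{q-1})=0$ persists under analytic continuation in the
complement of the complex hyperplanes $h_k=0$. A loop which winds once round
the $k$-th hyperplane, and round no other, multiplies $h_k^{q-1}$ by
$e^{2\pi iq}\neq1$ and leaves the other functions unchanged. So $Q$ vanishes on
a product of two-element sets, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:higher}]
(A) The non-zero linear forms to which $\phi$ is applied in \eqref{e:high} are
pairwise non-proportional, except that parallel edges share their forms in the
coordinates $3,\dots,d$. List the distinct forms as $h_\alpha$. For $j=0$ the
matrix is $\sum_\alpha\phi(h_\alpha)\,a_\alpha b_\alpha^T$, with the following
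vectors. For an edge $e$ and a coordinate in $\{1,2\}$, the vector $a_\alpha$
is the indicator of $e$, and $b_\alpha$ is $\ell^1_e$ in that coordinate. For a
parallel class of non-loop edges and any other coordinate, $a_\alpha$ is the
indicator of the class, and $b_\alpha$ is the common form $\ell_e^0$ in that
coordinate.

By the Cauchy--Binet formula, the minors are multi-affine in the
$\phi(h_\alpha)$. Together with Lemma~\ref{l:mono}, the formula shows that the
maximum rank is attained on a dense open set. It equals the largest size of an
index set on which both $(a_\alpha)$ and $(b_\alpha)$ are independent; compare
\cite{L}. By the matroid intersection theorem \cite[Ch.~41]{S}, this size is
$|E_0|$ if and only if
\[\operatorname{codim}A\leq\operatorname{rank}\{b_\alpha:a_\alpha\notin A\}\]
for every subspace $A\subseteq\bR^{E_0}$ spanned by some of the $a_\alpha$.
Given $A$, let $F$ be the set of edges whose indicators are not in $A$. Let $D$
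be the union of those parallel pairs in $F$ whose indicators are in $A$. Every
pair $(F,D)$ in the theorem arises in this way, and the inequality becomes
\eqref{e:count}.

The inequalities with $D=\emptyset$ are the $(d,d,d-2)$-gain-sparsity counts.
For $d=3$ they imply the others, because
$r_0(F)\leq r_0(F\setminus D)+\frac12|D|$.

(B) For $j=1$, loops give zero rows, and the rows indexed by $F$ lie in a space
of dimension $2r_0(F)+r_1(F)$. So a row basis at a $\chi_1$-rigid placement is
loopless and $(3,3,2)$-gain-tight. With (A), this proves necessity.

Conversely, a loopless $(3,3,2)$-gain-tight edge set splits into two
$r_0$-independent sets and one $r_1$-independent set, by the matroid union
theorem. Fix any $p^3$ with distinct entries. By Laplace expansion, some minor
of full size on these rows is a non-zero multi-affine polynomial in the
quantities $\phi(\ell_e^1(p^1))$ and $\phi(\ell_e^1(p^2))$. By
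Lemma~\ref{l:mono}, the $\chi_1$-rigid placements form a dense open set. So do
the $\chi_0$-rigid placements, by the proof of (A), and these two sets meet.
\end{proof}

\begin{example}
Let $d=4$. Take four vertices with a loop at each, and join five of the six
pairs by two parallel edges. This gain graph has $14$ edges and is
$(4,4,2)$-gain-tight, so it satisfies the necessary conditions of \cite{KNS}.
With $F=E_0$ and $D$ the set of non-loop edges, \eqref{e:count} reads
$9\leq8$. So there is no $\chi_0$-isostatic placement.
\end{example}

\section{Concluding remarks}

We do not know whether Theorem~\ref{t:rigid} holds without any of the
hypotheses (a)--(c). The regular octagon with $n=4$ is one case which is not
covered. The difficulty is that several determinants, each involving all edges
of a block, must be made non-zero together, whereas Proposition~\ref{p:key}
handles only one such determinant. Theorem~\ref{t:main} still decides each
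character separately in these planes.

Applied to balanced gain graphs, the proof of Theorem~\ref{t:main} gives
another proof of Dewar's theorem \cite{D}. Likewise, the proof of
Theorem~\ref{t:higher} shows that, for non-integer $q$, a simple graph is
independent in $d$-dimensional $\ell^q$-space exactly when it is a union of $d$
forests. This non-symmetric statement is a case of a conjecture studied in
\cite{DKN}; see also \cite{SuT} for related work on even $q$. We claim no
priority for it. Lemma~\ref{l:mono} fails for integer $q$, and we have not
determined whether Theorem~\ref{t:higher} extends to those values.

\begin{thebibliography}{99}

\bibitem{CK} K. Clinch and D. Kitson, \emph{Constructing isostatic frameworks
for the $\ell^\infty$ plane}, arXiv:1807.01050.

\bibitem{D} S. Dewar, \emph{Infinitesimal rigidity in normed planes}, SIAM J.
Discrete Math. 34 (2020), 1205--1231.

\bibitem{DKN} S. Dewar, D. Kitson and A. Nixon, \emph{Which graphs are rigid in
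$\ell_p^d$?}, arXiv:2007.15978.

\bibitem{EKS} J. Esson, E. Kastis and B. Schulze, \emph{Non-Euclidean
crystallographic rigidity}, arXiv:2510.08128.

\bibitem{KNS} D. Kitson, A. Nixon and B. Schulze, \emph{Rigidity of symmetric
frameworks in normed spaces}, Linear Algebra Appl. 607 (2020), 231--285;
arXiv:1808.04484.

\bibitem{KP} D. Kitson and S. C. Power, \emph{Infinitesimal rigidity for
non-Euclidean bar-joint frameworks}, Bull. Lond. Math. Soc. 46 (2014),
685--697.

\bibitem{KS} D. Kitson and B. Schulze, \emph{Motions of grid-like reflection
frameworks}, J. Symbolic Comput. 88 (2018), 47--66.

\bibitem{LS} A. La Porta and B. Schulze, \emph{Generic infinitesimal rigidity
for rotational groups in the plane}, arXiv:2410.07931.

\bibitem{L} L. Lov\'asz, \emph{Singular spaces of matrices and their
application in combinatorics}, Bol. Soc. Brasil. Mat. 20 (1989), 87--99.

\bibitem{MT} J. Malestein and L. Theran, \emph{Frameworks with forced symmetry
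I: reflections and rotations}, Discrete Comput. Geom. 54 (2015), 339--367.

\bibitem{M} J. L. Martin, \emph{Geometry of graph varieties}, Trans. Amer.
Math. Soc. 355 (2003), 4151--4169.

\bibitem{S} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and
Efficiency}, Springer, 2003.

\bibitem{ST} B. Schulze and S. Tanigawa, \emph{Infinitesimal rigidity of
symmetric bar-joint frameworks}, SIAM J. Discrete Math. 29 (2015), 1259--1286.

\bibitem{SuT} T. Sugiyama and S. Tanigawa, \emph{Generic global rigidity in
$\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties},
arXiv:2402.18190.

\bibitem{W} W. Whiteley, \emph{Some matroids from discrete applied geometry},
Contemp. Math. 197 (1996), 171--311.

\bibitem{Z} T. Zaslavsky, \emph{Biased graphs. II. The three matroids},
J. Combin. Theory Ser. B 51 (1991), 46--72.

\end{thebibliography}

\end{document}
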